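\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\tp}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\dv}{\underline{\dim}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Multiplicative Gan--Ginzburg algebras from the reflection equation with Hecke R-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
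\maketitle

\begin{abstract}
Let $Q$ be a connected non-Dynkin quiver without loops and $\La$ its multiplicative
preprojective algebra. We factor the reflection equation with Hecke R-matrix along the
arrows of $Q$ and obtain flat formal deformations $A_n$ of the wreath products
$\La^{\tp n}\rtimes S_n$. Their rational limits are the Gan--Ginzburg algebras.
For star-shaped $Q$, the generalized double affine Hecke algebra of rank $n$ is the
spherical subalgebra of $A_n$, at all values of the parameters.
This solves a problem of Etingof, Gan, and Oblomkov. Along the way we prove that $\La$ is
2-Calabi--Yau over any field, as conjectured by Kaplan and Schedler.
\end{abstract}
{\small \underline{Key words}: Reflection equation, Hecke algebra, multiplicative preprojective algebra.}

\section{Introduction}
This paper constructs higher rank versions of the multiplicative preprojective algebras
of Crawley-Boevey and Shaw \cite{CBS}. Their additive prototypes are the deformed wreath products
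of Gan and Ginzburg \cite{GG}. In the introduction to \cite{EGO}, Etingof, Gan, and Oblomkov
predicted that multiplicative analogs exist for every non-Dynkin graph, and that for
star-shaped graphs their spherical subalgebras are the generalized double affine Hecke algebras.
The case $n=1$ of the second statement is proved in the appendix to \cite{EOR}.
To our knowledge the problem has remained open for $n>1$. The closest constructions are Jordan's
quantized multiplicative quiver varieties \cite{J}, whose R-matrix relations resemble ours,
the cyclotomic double affine Hecke algebras \cite{BEF}, and the higher level Hecke algebras \cite{MS}.

There is an obstacle already in rank one. To deform the wreath product we need to know that
the defining relation of $\La$ has only trivial syzygies. Kaplan and Schedler \cite{KS} conjectured
that for a connected non-Dynkin quiver the algebra $\La$ is 2-Calabi--Yau and flat in its
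parameters, and that its dg version is formal. They proved this for quivers containing an
unoriented cycle. Their theorem leaves out the trees, and with them all star-shaped graphs.

Related formulas appear in the work of Kulish and Mudrov \cite{KM}. They study the relations
$$
R^2=\omega R+1,\qquad RKRK=KRKR
$$
in the abstract affine Hecke algebra. There the Hecke condition makes the commutator of $RK^mR$
and $K^l$ linear in $R$, and a polynomial identity $p(K)=0$ can be imposed by means of the formula
$$
Rp(K)=p(Y)R-\omega Y\frac{p(Y)-p(K)}{Y-K},\qquad Y:=RKR.
$$
For $p(K)=K-1$ this formula is equivalent to
\begin{equation}
R^{-1}(Y-1)=(K-1)R+\omega .
\label{linear}
\end{equation}
We write $K-1$ as a product $a^*a$ of two arrows and impose an exchange relation
between $a$ and $a^*$, analogous to (\ref{linear}), from which the reflection equation follows. An identity $p(K)=0$ of
higher degree then unfolds into a leg of the quiver, with one arrow for each linear factor but the last.

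The resulting algebras $A_n$ are defined by generators and relations over any commutative ring.
We prove that they are flat formal deformations of $\La^{\tp n}\rtimes S_n$ in $\omega$,
for every value of the other parameters (Theorem \ref{thm_main}).
We identify their spherical subalgebras without any completion or genericity assumption
(Theorem \ref{thm_star}). The required fact in rank one is Theorem \ref{thm_one}. Its proof
does not involve the reflection equation, and it settles the three statements of Kaplan and
Schedler quoted above.

Section \ref{sDef} contains the definition of $A_n$ and a realization of the exchange relations
by braids. Flatness is proved in Section \ref{sFlat}. Section \ref{sStar} treats star-shaped
quivers, and Section \ref{sApp} gives the applications to rank one.

\section{Reflection equation along a quiver}
\label{sDef}
\subsection{Multiplicative preprojective algebra}
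Let $Q$ be a finite connected quiver without loops, with vertex set $I$. Its double $\bar Q$
carries the involution $x\mapsto x^*$. An arrow $x$ goes from $t(x)$ to $h(x)$, and paths are composed from
right to left. Put $\ve(x)=1$ for $x\in Q$ and $\ve(x)=-1$ otherwise. Choose a total order on $\bar Q$.

Fix a commutative ring $\z$, an element $\omega\in\z$, and invertible $q_i\in\z$, $i\in I$.
Let $D$ be the path algebra of $\bar Q$ over $\z$ with the elements $K_x:=1+x^*x$ inverted. Put
$$
\mu:=\prod_{x\in\bar Q}K_x^{\ve(x)},\qquad q:=\sum_{i\in I}q_ie_i,\qquad \La=\La^q:=D/(\mu-q),
$$
where the factors increase from left to right. This is the algebra of \cite{CBS}, up to
reversing all arrows.

The algebra $D$ is the free product over $\z^I$ of the corresponding algebras $D_a$ of single
arrows $a\in Q$. A basis of $D_a$ consists of the idempotents, the elements
$K_a^le_{t(a)}$, $K_{a^*}^le_{h(a)}$ with $l\neq0$, and $aK_a^l$, $K_a^la^*$ with $l\in\Z$.
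In particular, $D$ is free over $\z$.

\subsection{Algebras of rank $n$}
We regard a word $\ii=(i_1,\ldots,i_n)\in I^n$ as the list of colours of $n$ particles.
Let $D_n$ be the $\z$-algebra generated by orthogonal idempotents $e_\ii$ with sum $1$,
elements $R_1,\ldots,R_{n-1}$, the arrows $x\in\bar Q$, and the inverses of $K_x=1+x^*x$.
The $R_k$ satisfy the braid relations and
\begin{equation}
R_ke_\ii=e_{s_k\ii}R_k,\qquad R_k^2=\omega E_kR_k+1,\qquad E_k:=\sum_{i_k=i_{k+1}}e_\ii .
\label{Hecke}
\end{equation}
Arrows act on the first particle:
\begin{equation}
xe_\ii=\delta_{i_1,t(x)}\,e_{(h(x),i_2,\ldots,i_n)}x,\qquad xR_k=R_kx\quad(k\geq2).
\label{first}
\end{equation}
For $n\geq2$ write $R:=R_1$, and let $e_{ij}$ be the sum of the $e_\ii$ with $i_1=i$, $i_2=j$. Put
$R_{xy}:=R$ if $x<y$ and $R_{xy}:=R^{-1}$ if $x>y$. For $y\neq x,x^*$ define
$y_{[x]}:=R_{y^*x}\,y\,R_{xy}$. The remaining relations are
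\begin{align}
x\,y_{[x]}&=y_{[x^*]}\,x, && y\neq x,x^*,\label{ex1}\\
RxRx&=xRxR, && x\in\bar Q,\label{ex2}\\
a^*R^{-1}a&=RaRa^*R+\omega e_{t(a)h(a)}, && a\in Q.\label{ex3}
\end{align}
Define $\mu\in D_n$ by the same product as before, and put $q:=\sum_\ii q_{i_1}e_\ii$ and
$$
J:=R_1\cdots R_{n-2}R_{n-1}^2R_{n-2}\cdots R_1,\qquad r:=\mu J-q,\qquad A_n:=D_n/(r).
$$
We call $A_n$ the {\em multiplicative Gan--Ginzburg algebra}. For $n=1$ we have $J=1$ and $A_1=\La$.
At $\omega=0$ the relations (\ref{ex1})--(\ref{ex3}) say that arrows acting on different particles commute.
Therefore
\begin{equation}
D_n|_{\omega=0}=D^{\tp n}\rtimes S_n,\qquad A_n|_{\omega=0}=\La^{\tp n}\rtimes S_n .
\label{classical}
\end{equation}

\subsection{Consequences of the exchange relations}
On two different colours $R=R^{-1}$. We denote such an occurrence of $R$ by $\si$.
The middle factors in (\ref{ex2}) and the two outer factors on the right of (\ref{ex3}) are of this kind.

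\begin{lemma}
\label{lm_K}
The element $K_x$ commutes with $y_{[x]}$ for $y\neq x,x^*$. For every $y\in\bar Q$ and $\alpha=\pm1$,
\begin{equation}
K_y^{\ve(y)}\,R^\alpha yR^{-1}=R^\alpha yR\;K_y^{\ve(y)},\qquad
K_{y^*}^{\ve(y^*)}\,RyR^\alpha=R^{-1}yR^\alpha\;K_{y^*}^{\ve(y^*)} .
\label{Ky}
\end{equation}
\end{lemma}
\begin{proof}
The first statement follows from (\ref{ex1}) applied to $x$ and to $x^*$.
All terms in (\ref{Ky}) preserve the colour of the first particle. The first equality is trivial
unless this colour is $t(y)$, and the second is trivial unless it is $h(y)$.
Four cases remain for each $a\in Q$. On the relevant colours, (\ref{ex2}) and (\ref{ex3}) give
\begin{align*}
K_a\,\si aR^{-1}&=\si aR^{-1}+a^*R^{-1}a\si a=\si aR^{-1}+\si aRa^*a+\omega\si a=\si aR\,K_a,\\
K_a\,Ra^*\si&=Ra^*\si+a^*\si a^*R^{-1}a-\omega a^*\si=R^{-1}a^*\si\,K_a,\\
K_{a^*}\,\si a^*R&=\si a^*R+aRa^*\si a^*=\si a^*R+\si a^*R^{-1}aa^*-\omega\si a^*=\si a^*R^{-1}K_{a^*},\\
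K_{a^*}\,R^{-1}a\si&=R^{-1}a\si+a\si aRa^*+\omega a\si=Ra\si\,K_{a^*}.
\end{align*}
These are the required equalities.
\end{proof}

\begin{corollary}
\label{cor_RE}
For $a\in Q$, the reflection equation $RK_aRK_a=K_aRK_aR$ holds on the colours $(t(a),t(a))$.
\end{corollary}
\begin{proof}
The first two lines of the last display give $K_aRa^*aR^{-1}=R^{-1}a^*aRK_a$. Add $K_a$ to both sides
and multiply by $R$ on the left and on the right.
\end{proof}

\begin{propn}
\label{commute}
The element $r$ commutes with all $e_\ii$, with $R_k$ for $k\geq2$, and with $R^{-1}yR$ for $y\in\bar Q$.
\end{propn}
\begin{proof}
Only the last statement needs a proof. Move $RyR^{-1}$ through $\mu$ from right to left. By Lemma \ref{lm_K},
its right exponent changes sign at the factor $K_y^{\ve(y)}$, its left exponent changes sign at
$K_{y^*}^{\ve(y^*)}$, and it commutes with each other factor when it reaches it. Hence
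$\mu RyR^{-1}=R^{-1}yR\mu$. Now $J=RJ'R$, where $J'$ commutes with $y$. So
$$
\mu J\,R^{-1}yR=\mu RyR^{-1}\,RJ'R=R^{-1}yR\,\mu J .
$$
Finally, $q$ commutes with $R^{-1}yR$ because the latter preserves the first colour.
\end{proof}

\subsection{Realization by braids}
\label{subsecBraids}
For each $i\in I$ take a copy $\Sigma_i$ of the complex plane with one hole for every $x\in\bar Q$ with $t(x)=i$.
Place the holes in the left half-plane, in increasing order from bottom to top, and join them to the
point $1$ by arcs which meet only there. Glue the holes $a$ and $a^*$, matching the ends of their arcs,
so as to obtain an oriented surface $\Sigma$. The points $1,\ldots,n$ of $\Sigma_i$ form the $i$-th {\em queue}.
A word $\ii$ determines a configuration in $\Sigma$: the $k$-th particle stands in the queue $i_k$,
behind the particles of the same colour with smaller numbers.

Let $\Sc_n$ be the direct sum, over all pairs of words, of the $\z$-spans of homotopy classes of paths
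between the corresponding unordered configurations, modulo the relation $R^2=\omega R+1$ for every counterclockwise
half-twist. It is a matrix algebra over the Hecke quotient of the braid group of $\Sigma$.
Let $R_k$ be the half-twist of the particles $k$ and $k+1$ if their colours agree, and the constant path otherwise.
For $a\in Q$ and $i_1=t(a)$ we introduce two more paths. The path $g_a$ takes the first particle along the arcs
$a$ and $a^*$ to the front of the queue $h(a)$, while the two queues shift. The loop $L_a$ takes it
along the arc $a$, counterclockwise around the hole, and back. We extend $g_a^{\pm1}$ by zero to the other colours.

\begin{propn}
\label{model}
For any invertible $c_a\in\z$, the assignment $a\mapsto g_a(c_aL_a-1)$, $a^*\mapsto g_a^{-1}$ defines
a homomorphism $D_n\to\Sc_n$.
\end{propn}
\begin{proof}
The relations (\ref{Hecke}) and (\ref{first}) are clear. On the colours $t(a)$ and $h(a)$, the elements $K_a$ and $K_{a^*}$ go to
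$c_aL_a$ and $c_ag_aL_ag_a^{-1}$, so they are invertible.

For $x<y$ the arc $y$ lies above the arc $x$, and $R$ takes the second particle over the top of the first.
Thus $y_{[x]}$ moves the second particle along $y$, and whenever it has to pass the first particle it does so
on the side away from the arc $x$. Let $x$ and $y$ be among the paths $g^{\pm1}$ and $L$ of two different edges, both
ends of $L_a$ being assigned to the arc $a$. Then both sides of (\ref{ex1}) move two particles along the
same disjoint paths, so (\ref{ex1}) holds for them. It extends to the images of the arrows because $R_{xy}R_{yx}=1$.

Now fix $a\in Q$ and put $g=g_a$, $K=c_aL_a$, $Y=RKR$. On the colours $(t(a),t(a))$ we have
$$
R\,g\si g=g\si g\,R,\qquad K\si g=\si g\,Y,\qquad KY=YK .
$$
The first equality holds because $g\si g$ slides two adjacent particles along an embedded line.
The second holds because, after one particle has gone through the hole, a loop around the hole encloses that
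particle too. The third is the reflection equation for $L_a$.
Hence $a\si a$ goes to $g\si g\,(Y-1)(K-1)$. Symmetric polynomials in $K$ and $Y$ commute with $R$,
which proves (\ref{ex2}) for $a$. For $a^*$ it is the inverse of the first equality. Finally, by (\ref{linear}),
$$
g^{-1}R^{-1}g(K-1)=\si g\,R^{-1}(Y-1)\,g^{-1}\si=\si g(K-1)Rg^{-1}\si+\omega e_{t(a)h(a)} .
$$
This is (\ref{ex3}).
\end{proof}

For $\z=\C[[\omega]]$ we denote $\omega$-adic completion by a hat. A complete and separated module
without $\omega$-torsion is called topologically free.

\begin{corollary}
\label{D_flat}
The $\C[[\omega]]$-module $\hat D_n$ is topologically free.
\end{corollary}
\begin{proof}
We use the following theorem of Etingof \cite{E}. If a finite group $G$ acts on a connected complex manifold $X$
with $\pi_2(X)\tp\mathbb{Q}=0$, then the Hecke algebra of the orbifold $X/G$ is a flat formal deformation of the
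group algebra of its fundamental group. For $X=\Sigma^n$ and $G=S_n$ it shows that $\hat\Sc_n$ is topologically free.
Its reduction modulo $\omega$ is $\Gc^{\tp n}\rtimes S_n$, where $\Gc$ is the algebra of the fundamental
groupoid of $\Sigma$ with one base point in each $\Sigma_i$. This groupoid is free on the $g_a$ and $L_a$.

Take $c_a=1$. The basis of $D_a$ given above maps to independent elements of the groupoid algebra of $g_a$ and $L_a$.
By the normal form in free products, $D\to\Gc$ is injective. In view of (\ref{classical}), the map
$\hat D_n\to\hat\Sc_n$ is injective modulo $\omega$. Every non-zero element of $\hat D_n$ has the form $\omega^lv$ with
$v\notin\omega\hat D_n$, so its image is non-zero. Thus $\hat D_n$ embeds in $\hat\Sc_n$ and has no torsion.
\end{proof}

\section{Flatness of the deformation}
\label{sFlat}
In this section we first compare $A_n$ with its additive prototype. Then we determine the syzygies of the relation
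$\mu=q$ and lift them to rank $n$.

\subsection{Example: rational limit}
Substitute $x=\hbar\bar x$, $\omega=-\nu\hbar^2$, $q_i=1+\lambda_i\hbar^2$, and keep the lowest order in $\hbar$ in each
relation. The $R_k$ become the simple transpositions. Write $\bar x_{(k)}$ for $\bar x$ acting on the $k$-th particle,
and $E_{1k}$ for the sum of the $e_\ii$ with $i_1=i_k$. Arrows acting on different particles commute, except for the first of
the two relations
$$
[\bar a^*_{(1)},\bar a_{(2)}]=-\nu\,e_{t(a)h(a)}s_{12},\qquad
\sum_{x\in\bar Q}\ve(x)\,\bar x^*_{(1)}\bar x_{(1)}-\sum_\ii\lambda_{i_1}e_\ii=\nu\sum_{k=2}^nE_{1k}s_{1k}
$$
and its conjugates under $S_n$. These are the relations of \cite[Definition 1.2.3]{GG} for the opposite quiver.

\subsection{Syzygies in rank one}
In this subsection and the next, $\z=k$ is a field and $n=1$. Put $S=k^I$ and let $E$ be the span of $\bar Q$.
Let $\partial\colon D\to\La\tp_SE\tp_S\La$ be the $S$-linear derivation with $\partial x=1\tp x\tp1$.
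The presentation of $\La$ gives the exact sequence of bimodules, cf.\ \cite{CBS},
\begin{equation}
0\to N\to\La\tp_S\La\xrightarrow{d_2}\La\tp_SE\tp_S\La\xrightarrow{d_1}\La\tp_S\La\to\La\to0,
\label{complex}
\end{equation}
where $d_2(u\tp v)=u(\partial\mu)v$, $d_1(u\tp x\tp v)=ux\tp v-u\tp xv$, and $N$ is defined as the kernel of $d_2$.
We identify $\La\tp_S\La$ with $\bigoplus_i\La e_i\tp e_i\La\subset\La\tp\La$.
The argument below imitates the proof that a surface with infinite fundamental group is aspherical.

\begin{lemma}
\label{casimir}
For $c\in N$, the smallest subspace $V_c\subset\La$ with $c\in\La\tp V_c$ is a finite dimensional left ideal.
\end{lemma}
\begin{proof}
We use the inner bimodule structure $y\circ(u\tp v)\circ z:=uz\tp yv$ on $\La\tp\La$. Put
$\tilde c:=q\circ c$, $m_x:=\prod_{y<x}K_y^{\ve(y)}$, and $m_x^+:=m_xK_x^{\ve(x)}$. Define
$$
c_x:=(m_x^+)^{-1}\circ\tilde c\circ m_x\quad\mbox{if }\ve(x)=1,\qquad
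c_x:=m_x^{-1}\circ\tilde c\circ m_x^+\quad\mbox{if }\ve(x)=-1 .
$$
In $\La$, the product of the factors of $\mu$ after the $x$-th one equals $(m_x^+)^{-1}q$. By the Leibniz rule,
the $x$-component of $d_2c$ is $\ve(x)(c_x\circ x^*-x^*\circ c_{x^*})$. Therefore
\begin{equation}
c_x\circ x^*=x^*\circ c_{x^*},\qquad x\in\bar Q .
\label{cx}
\end{equation}
Applying this to $x$ and to $x^*$ we get $c_x\circ K_x=K_x\circ c_x$. For either sign of $\ve(x)$, the two sides of this
equality are $m_x^{-1}\circ\tilde c\circ m_x$ and $(m_x^+)^{-1}\circ\tilde c\circ m_x^+$, in some order.
By induction on $x$, all these elements equal $\tilde c$. So $K_x\circ c_x=\tilde c$.

Multiply (\ref{cx}) by $K_x$ on the left and use $K_xx^*=x^*K_{x^*}$. This gives $\tilde c\circ x^*=x^*\circ\tilde c$.
As $\tilde c$ also commutes with $S$, we have $\tilde c\circ y=y\circ\tilde c$ for all $y\in\La$.
Applying linear functionals to the first tensor factor, we see that $V_{\tilde c}$ is a left ideal.
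It is finite dimensional, and $V_c=q^{-1}V_{\tilde c}=V_{\tilde c}$.
\end{proof}

\begin{lemma}
\label{idempotent}
If $N\neq0$, then $\La$ contains an idempotent $f\neq0$ with $\dim\La f<\infty$.
\end{lemma}
\begin{proof}
All terms of (\ref{complex}) other than $N$ are projective right $\La$-modules. Hence the sequence splits on the right, and there is a
right linear projection $\rho\colon\La\tp_S\La\to N$. Let $\tau$ be the sum of the left ideals $V_c$, $c\in N$.
Write $c\in N$ as $\sum u_j\tp v_j$ with $u_j\in\La e_{i_j}$ and $v_j\in e_{i_j}V_c$. Then
$$
c=\sum\rho(u_j\tp e_{i_j})\,v_j\in N\tau\subset\La\tp\tau^2 .
$$
Thus $\tau=\tau^2$.

Suppose that $\tau$ annihilates all finite dimensional simple modules. Being equal to all its powers,
it then annihilates all finite dimensional modules, including the $V_c$. This gives $\tau=\tau^2=0$ and $N=0$.
So some $V_c$ acts non-trivially on a simple module, and is therefore not nilpotent.
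A finite dimensional algebra which is not nilpotent contains an idempotent $f\neq0$, and $\La f\subset V_c$.
\end{proof}

\subsection{Finite dimensional projective modules}
Let $(\beta,\gamma)=2\sum_i\beta_i\gamma_i-\sum_{x\in\bar Q}\beta_{t(x)}\gamma_{h(x)}$ be the Cartan form on $\Z^I$,
and let $\alpha_i$ be the coordinate vectors. We need two results of \cite[Theorems 1.6 and 1.7]{CBS}.
First, for finite dimensional $\La^q$-modules,
\begin{equation}
(\dv M,\dv M')=\dim\Hom(M,M')+\dim\Hom(M',M)-\dim\Ext^1(M,M').
\label{Euler}
\end{equation}
Second, if $q_i\neq1$, there is an equivalence from $\La^q$-modules to $\La^{q'}$-modules,
$q'_j=q_jq_i^{-(\alpha_i,\alpha_j)}$, which acts on dimension vectors by $\beta\mapsto\beta-(\beta,\alpha_i)\alpha_i$.

Let $\mathcal{P}_q$ be the set of isomorphism classes of indecomposable projective objects in the category of finite dimensional
$\La^q$-modules.

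\begin{lemma}
\label{finite}
If $k$ is algebraically closed, then $\mathcal{P}_q$ has at most $2|I|$ elements.
\end{lemma}
\begin{proof}
Let $P_1,\ldots,P_l$ be distinct elements of $\mathcal{P}_q$. Their tops $M_1,\ldots,M_l$ are simple and distinct.
By (\ref{Euler}), $\dim\Ext^1$ is symmetric, so the $P_j$ are also injective objects. Hence their socles are
simple and distinct as well. Again by (\ref{Euler}), the matrix $\bigl((\dv P_j,\dv M_{j'})\bigr)$ equals $1+\pi$,
where $\pi$ is a partial permutation matrix. Only cycles of $\pi$ of length at least two contribute to the kernel of $1+\pi$,
each at most one dimension. So the rank is at least $l/2$. On the other hand, it is at most $|I|$.
\end{proof}

\begin{propn}
\label{no_proj}
If $Q$ is not of Dynkin type, then $\La$ has no idempotent $f\neq0$ with $\dim\La f<\infty$.
\end{propn}
\begin{proof}
Suppose it has one. We first reduce to the case $k=\overline{\mathbb{F}}_p$.
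Finitely many identities express that $f^2=f$ and that a finite list of elements of $\La f$, starting with $f$,
spans a subspace stable under the generators. They hold in the algebra $\La$ over a finitely generated subring
$\z\subset k$ containing the $q_i^{\pm1}$. Enlarge $\z$ so that it contains the matrix entries of the generators in the module $\La f$
and the inverse of one non-zero entry of the matrix of $f$. Modulo a maximal ideal of $\z$, the idempotent $f$ stays non-zero
and $\La f$ stays finite dimensional. The residue field is finite, and we pass to its algebraic closure.

Now $\mathcal{P}_q$ is not empty. Take $P\in\mathcal{P}_q$ and put $\beta=\dv P$. By (\ref{Euler}), $(\beta,\beta)>0$.
A non-negative vector with $(\beta,\alpha_i)\geq0$ for all $i$ and $(\beta,\beta)>0$ exists only in Dynkin type
\cite[Theorem 4.3]{Kac}. So $(\beta,\alpha_i)<0$ for some $i$. If $q_i=1$, there is a one-dimensional module at the vertex $i$,
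and (\ref{Euler}) gives $(\beta,\alpha_i)\geq0$. Therefore $q_i\neq1$, and the reflection at $i$ takes $P$ to an element of
$\mathcal{P}_{q'}$ of strictly larger dimension.

This step can be repeated indefinitely. All the parameters which occur lie in the group generated by the $q_j$,
and this group is finite. Thus one of the sets $\mathcal{P}_{q'}$ is infinite, contrary to Lemma \ref{finite}.
\end{proof}

Let $\Ga$ be the dg algebra freely generated over $D$ by $\theta_i=e_i\theta_ie_i$, $i\in I$, of homological degree one,
with $d\theta_i=(\mu-q)e_i$. Then $H_0(\Ga)=\La$.

\begin{thm}
\label{thm_one}
Let $Q$ be a connected non-Dynkin quiver without loops. For every field $k$ and every $q\in(k^\times)^I$,
we have $N=0$ in (\ref{complex}), and the projection $\Ga\to\La$ is a quasi-isomorphism.
\end{thm}
\begin{proof}
The first statement follows from Lemma \ref{idempotent} and Proposition \ref{no_proj}.

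The kernel of the multiplication $\Ga\tp_S\Ga\to\Ga$ is freely generated, over $S$, by the differentials of the arrows and of the $\theta_i$.
Tensoring this resolution of $\Ga$ with $\La$ on both sides, we find that $\La\tp^{L}_\Ga\La$ is the complex formed by the three
middle terms of (\ref{complex}). Since $N=0$, it has homology only in degree zero.
Suppose $l>0$ is minimal with $H_l(\Ga)\neq0$. Apply $-\tp^L_\Ga\La$ to the triangle $\tau_{\geq l}\Ga\to\Ga\to\La$. This gives
$H_l(\Ga)\simeq H_{l+1}(\La\tp^L_\Ga\La)=0$, a contradiction.
\end{proof}

\subsection{The main theorem}
\begin{thm}
\label{thm_main}
Let $Q$ be a connected non-Dynkin quiver without loops, $\z=\C[[\omega]]$, and let $q_i\in\z$ be arbitrary invertible elements.
For every $n\geq1$, the algebra $\hat A_n$ is a topologically free $\C[[\omega]]$-module, and
$$
\hat A_n/\omega\hat A_n=\La^{\tp n}\rtimes S_n ,
$$
where $\La$ is the complex algebra with parameters $q_i(0)$.
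\end{thm}
\begin{proof}
The second statement is (\ref{classical}). Put $B=\hat D_n$. It is topologically free by Corollary \ref{D_flat}, and
$B_0:=B/\omega B=D^{\tp n}\rtimes S_n$. Consider the map
$$
\psi\colon B\hat\tp B\to B,\qquad u\tp v\mapsto urv ,
$$
and its reduction $\psi_0$. We claim that every element of $\ker\psi_0$ lifts to $\ker\psi$.

Let $C_0=S\tp(D^{\tp(n-1)}\rtimes S_{n-1})\subset B_0$, where $S=\C^I$ acts on the first particle and the second factor on the others.
By Theorem \ref{thm_one} and the K\"unneth formula, $H_1(\Ga^{\tp n}\rtimes S_n)=0$. Let $\theta$ be $\sum_i\theta_i$ placed in the
first tensor factor, so that $d\theta$ is the reduction $r_0$ of $r$. The map $u\tp v\mapsto u\theta v$ identifies $B_0\tp_{C_0}B_0$ with
the degree one part of $\Ga^{\tp n}\rtimes S_n$. The degree two part is spanned by the elements $u\theta w\theta v$ with $u,w,v\in B_0$.
Consequently $\ker\psi_0$ is spanned by
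$$
uc\tp v-u\tp cv\quad(c\in C_0),\qquad ur_0w\tp v-u\tp wr_0v .
$$
Elements of the second kind lift by replacing $r_0$ with $r$. The algebra $C_0$ is generated by the reductions of the $e_\ii$,
the $R_k$ with $k\geq2$, the $R^{-1}yR$, and the inverses of $R^{-1}K_yR$. All these commute with $r$ by Proposition \ref{commute}.
So elements of the first kind lift too, and the claim is proved.

Now let $\omega b=\psi(z)$. The reduction of $z$ lies in $\ker\psi_0$, so $z=z'+\omega z''$ with $\psi(z')=0$. As $B$ has no torsion,
$b=\psi(z'')$. Hence $\mathrm{im}\,\psi\cap\omega^lB=\omega^l\,\mathrm{im}\,\psi$ for all $l$. It follows that $\mathrm{im}\,\psi$ is closed
and that $\hat A_n=B/\mathrm{im}\,\psi$ has no torsion.
\end{proof}

\section{On star-shaped quivers}
\label{sStar}
In this section $\z$ is again an arbitrary commutative ring. Let $Q$ have a central vertex $0$ and $m$ legs.
The $k$-th leg consists of the vertices $(k,j)$, $1\leq j<d_k$, where $d_k\geq2$. Its arrows are
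$a_{kj}\colon(k,j-1)\to(k,j)$, with $(k,0)=0$. Choose the order so that $a_{11}<\ldots<a_{m1}$ and $a_{kj}^*<a_{k,j+1}$.
Given invertible $u_{kj}\in\z$, $1\leq j\leq d_k$, put
$$
p_k(U):=\prod_{j=1}^{d_k}(U-u_{kj}),\qquad q_0:=\prod_{k=1}^mu_{k1}^{-1},\qquad q_{(k,j)}:=\frac{u_{kj}}{u_{k,j+1}} .
$$
The generalized double affine Hecke algebra $H_n$ of \cite[Section 3.2]{EGO} is generated by invertible
$U_1,\ldots,U_m$ and $R_1,\ldots,R_{n-1}$. The $R_l$ satisfy the braid relations and $R_l^2=\omega R_l+1$, where $\omega=t-t^{-1}$
in the notation of that paper. The $U_k$ commute with $R_l$ for $l\geq2$, and
\begin{gather*}
RU_kRU_k=U_kRU_kR,\qquad [U_k,R^{-1}U_lR]=0\quad(k<l),\\
U_1\cdots U_mJ=1,\qquad p_k(U_k)=0 .
\end{gather*}
Without the polynomial relations for $R_l$ and $U_k$, this is a presentation of the braid group of the sphere with $m$ punctures.
Let $e:=e_{(0,\ldots,0)}\in A_n$.

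\subsection{The homomorphism to the spherical subalgebra}
When working on one leg we drop the index $k$. On words whose first colour is the vertex $j$ of the leg,
the relation $r=0$ reads
\begin{equation}
K_{a_{j+1}}J=q_jK_{a_j^*},
\label{leg}
\end{equation}
with the convention $K_{a_d}:=1$.

\begin{lemma}
\label{hom}
The assignment $U_k\mapsto u_{k1}K_{a_{k1}}e$, $R_l\mapsto R_le$ defines a homomorphism $\varphi\colon H_n\to eA_ne$.
\end{lemma}
\begin{proof}
The reflection equation is Corollary \ref{cor_RE}. For $x=a_{k1}<y=a_{l1}$, the element $K_x$ commutes with
$y^*_{[x]}y_{[x]}=R^{-1}y^*yR$ by Lemma \ref{lm_K}. The relation $U_1\cdots U_mJ=1$ is $re=0$.

It remains to check the polynomial identity for $U=u_1K_{a_1}e$. Put $w_j=a_j\cdots a_1e$ and $w_0=e$. If the first particle is the
only one of its colour, then $J=1$. So (\ref{leg}) and $a_jK_{a_j}=K_{a_j^*}a_j$ give, by induction,
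$w_jU=u_{j+1}K_{a_{j+1}}w_j$. In other words,
$$
w_j(U-u_{j+1})=u_{j+1}a_{j+1}^*w_{j+1}\quad(j<d-1),\qquad w_{d-1}(U-u_d)=0 .
$$
Applying these equalities in turn we obtain $p(U)=0$.
\end{proof}

\begin{lemma}
\label{onto}
The homomorphism $\varphi$ is surjective.
\end{lemma}
\begin{proof}
Let $\Yc\subset A_n$ be generated by all $e_\ii$ and $R_l$, and let $\Yc'$ be generated by the $e_\ii$ and the $R_l$ with $l\geq2$.
Then $x\Yc'=\Yc'x$ for every arrow $x$, and $\Yc=\Yc'+\Yc'R^\alpha\Yc'$ for either sign $\alpha$. Put
$$
V_0:=\varphi(H_n),\qquad V_s:=\sum_{b\in Q}\Yc\,b\,V_{s-1},\qquad V_{-1}:=0 .
$$
Each $V_s$ is stable under $\Yc$. For $s>0$ it is generated over $\Yc'$ by the elements $bv$ and $R^\alpha bv$ with $b\in Q$, $v\in V_{s-1}$,
where we may choose $\alpha$ separately for each $b$.

We first show by induction that $K_xV_s\subset V_s$ for $x=a_{k1}$. This is clear for $s=0$. We have $K_xbv=bv$,
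since $h(b)\neq0$. By Lemma \ref{lm_K}, $K_xR^\alpha b=R^\alpha bR^{\beta}K_xR^{\gamma}$ for suitable signs $\alpha,\beta,\gamma$.
So the induction hypothesis applies to $K_xR^\alpha bv$.

Next we show by induction that $a^*V_s\subset V_{s-1}$ for $a\in Q$. Again this is clear for $s=0$.
For a suitable $\alpha$, the relation (\ref{ex1}) or (\ref{ex3}) puts $a^*R^\alpha b$ in $\Yc b\Yc a^*\Yc+\Yc$,
and we can use the induction hypothesis. The product $a^*b$ vanishes unless $b=a$, and $a^*av=(K_a-1)v$.
If $t(a)=0$, this lies in $V_{s-1}$ by the previous paragraph. Otherwise $a=a_{j+1}$, and on the colour $t(a)$ we have
$K_a=q_j(1+a_ja_j^*)J^{-1}$ by (\ref{leg}). The induction hypothesis applies once more.

The inverses of the $K_x$ lie in the subalgebra generated by $\Yc$ and the arrows. This follows from (\ref{leg}) and
$K_a^{-1}=1-a^*K_{a^*}^{-1}a$, by induction from the end of each leg. Therefore $\sum_sV_s=A_ne$.
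The words which occur in $V_s$ have total distance $s$ from the centre, so $eA_ne=V_0$.
\end{proof}

\subsection{Factorizing the polynomial identity}
To prove injectivity we extend the regular representation of $H_n$ to $A_n$. The construction uses partial products of the factors of $p_k$,
in the form familiar from the cyclotomic Schur algebras \cite{DJM}.

\begin{lemma}
\label{into}
There is an $A_n$-module $M$ with $eM=H_n$, on which $\varphi(h)$ acts as left multiplication by $h$.
\end{lemma}
\begin{proof}
Add the point at infinity to each $\Sigma_i$ of Subsection \ref{subsecBraids}, except at the $m$ terminal vertices.
Then $\Sigma$ becomes a sphere with $m$ punctures. Let $\Mc$ be the corresponding quotient of $\Sc_n$, with the additional
relation $p_k(Z)=0$ for every positive loop $Z$ of one particle around the $k$-th puncture alone. We have $e\Mc e=H_n$, with $U_k=L_{a_{k1}}$.
Let $D_n$ act on $\Mc e$ by Proposition \ref{model}, with $c_{a_{kj}}=u_{kj}^{-1}$.

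If the first particle has colour $i$, then $\mu J$ is a scalar times the counterclockwise loop of that particle around all the holes of $\Sigma_i$
and the rest of the queue. At a non-terminal vertex this loop is contractible and the scalar is $q_i$, so $r$ acts by zero.
At the terminal vertex of the $k$-th leg, $\mu J=u_{k,d_k-1}Z^{-1}$, where $Z$ is a positive loop around the puncture alone.
There the relation $r=0$ becomes $Z=u_{kd_k}$. We look for a submodule on which it holds.

The circle along which the holes $a_{kj}$ and $a_{kj}^*$ are glued bounds a disc $\Delta_{kj}$ containing the $k$-th puncture.
Suppose a word $\ii$ has $l$ particles in this disc. Their braids inside $\Delta_{kj}$ give a representation of the affine Hecke algebra of rank $l$.
Let $Y_1,\ldots,Y_l$ be its commuting Jucys--Murphy generators, $Y_1$ being a loop around the puncture alone, and put
$$
P_{kj}:=(Y_1-u_{kj})\cdots(Y_l-u_{kj}) .
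$$
This element is central in the affine Hecke algebra. Hence it does not depend on the choice of generators, and it commutes with every path in which
no particle crosses $\partial\Delta_{kj}$. In particular, the $P_{kj}$ commute with each other. Define
$$
M:=\bigoplus_\ii\Bigl(\prod_{k=1}^m\prod_{j=1}^{d_k-1}P_{kj}\Bigr)e_\ii\Mc e .
$$
Then $eM=H_n$, and $M$ is stable under the $R_l$ and $K_x^{\pm1}$.

Let $a=a_{kj}$. The path $g_a$ brings one more particle into $\Delta_{kj}$, and the new Jucys--Murphy generator is its loop $L_a$. So
$$
P_{kj}\,g_a=g_a\,(L_a-u_{kj})\,P_{kj},
$$
where $L_a$ commutes with the $P_{kj}$ on the right. The other factors $P$ commute with $g_a$ and $L_a$.
This shows that $M$ is stable under $a=u_{kj}^{-1}g_a(L_a-u_{kj})$ and under $a^*=g_a^{-1}$.

Finally, let $i_1$ be the terminal vertex of the $k$-th leg. We can take $Y_1=Z$ in each of the discs $\Delta_{kj}$.
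Then the product which defines $e_\ii M$ is divisible on the left by $\prod_{j<d_k}(Z-u_{kj})$.
Since $p_k(Z)=0$, we get $(Z-u_{kd_k})e_\ii M=0$. Thus $r$ annihilates $M$.
\end{proof}

Lemmas \ref{hom}, \ref{onto}, and \ref{into} together give the following result.

\begin{thm}
\label{thm_star}
Let $Q$ be star-shaped. For every $n\geq1$, every commutative ring $\z$, and all values of $\omega$ and $u_{kj}$,
the map $\varphi\colon H_n\to eA_ne$ is an isomorphism.
\end{thm}

\section{Applications}
\label{sApp}
We return to $n=1$ and record two consequences of Theorem \ref{thm_one}. The dg algebra $\Ga$ in that theorem is the one
which Etg\"u and Lekili obtain from Fukaya categories of plumbings \cite{EL}.
Throughout, $Q$ is connected, has no loops, and is not of Dynkin type. Quivers with loops contain a cycle and are treated in \cite{KS}.

\begin{corollary}
Over any field and for all $q$, the algebra $\La^q$ is 2-Calabi--Yau.
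\end{corollary}
\begin{proof}
For every quiver, the complex formed by the three middle terms of (\ref{complex}) is isomorphic to its bimodule dual shifted by two
\cite[Section 3]{KS}. By Theorem \ref{thm_one}, it is a projective resolution of $\La^q$.
\end{proof}

\begin{corollary}
Let $\z=\Z[q_i^{\pm1}\colon i\in I]$ with independent variables $q_i$. Then $\La$ is flat over $\z$, and $\Ga\to\La$ is a quasi-isomorphism.
\end{corollary}
\begin{proof}
The complex $\Ga$ consists of free $\z$-modules. It suffices to show that $\Ga\tp_\z M$ has no higher homology for every $\z$-module $M$.
By prime filtrations and direct limits, we need only consider $M=\z/\mathfrak{p}$ with $\mathfrak{p}$ prime.
Theorem \ref{thm_one} gives the statement for the fraction field $\kappa$ of $\z/\mathfrak{p}$. The quotient of $\kappa$ by $\z/\mathfrak{p}$
is a union of modules with prime filtrations which involve only primes strictly containing $\mathfrak{p}$.
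Noetherian induction and the long exact sequence complete the proof.
\end{proof}

\begin{remark}
The flatness in Theorem \ref{thm_main} is formal in $\omega$. We do not prove that $A_n$ is flat over $\C[\omega]$ away from $\omega=0$.
The conjecture of \cite{KS} also contains statements on primeness and on the centre of $\La$, which we have not considered.
\end{remark}

\begin{thebibliography}{EGO}
\bibitem[BEF]{BEF} A. Braverman, P. Etingof, M. Finkelberg, {\em Cyclotomic double affine Hecke algebras},
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 53} (2020).
\bibitem[CBS]{CBS} W. Crawley-Boevey, P. Shaw, {\em Multiplicative preprojective algebras, middle convolution and the
Deligne--Simpson problem}, Adv. Math. {\bf 201} (2006).
\bibitem[DJM]{DJM} R. Dipper, G. James, A. Mathas, {\em Cyclotomic $q$-Schur algebras}, Math. Z. {\bf 229} (1998).
\bibitem[E]{E} P. Etingof, {\em Cherednik and Hecke algebras of varieties with a finite group action}, Mosc. Math. J. {\bf 17} (2017).
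\bibitem[EGO]{EGO} P. Etingof, W. L. Gan, A. Oblomkov, {\em Generalized double affine Hecke algebras of higher rank},
J. Reine Angew. Math. {\bf 600} (2006), arXiv:math/0504089.
\bibitem[EL]{EL} T. Etg\"u, Y. Lekili, {\em Fukaya categories of plumbings and multiplicative preprojective algebras},
Quantum Topol. {\bf 10} (2019).
\bibitem[EOR]{EOR} P. Etingof, A. Oblomkov, E. Rains, {\em Generalized double affine Hecke algebras of rank 1 and quantized del Pezzo surfaces},
with an appendix by W. Crawley-Boevey and P. Shaw, Adv. Math. {\bf 212} (2007), arXiv:math/0406480.
\bibitem[GG]{GG} W. L. Gan, V. Ginzburg, {\em Deformed preprojective algebras and symplectic reflection algebras for wreath products},
J. Algebra {\bf 283} (2005).
\bibitem[J]{J} D. Jordan, {\em Quantized multiplicative quiver varieties}, Adv. Math. {\bf 250} (2014).
\bibitem[Kac]{Kac} V. Kac, {\em Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
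\bibitem[KM]{KM} P. P. Kulish, A. I. Mudrov, {\em Baxterization of solutions to reflection equation with Hecke R-matrix},
Lett. Math. Phys. {\bf 75} (2006).
\bibitem[KS]{KS} D. Kaplan, T. Schedler, {\em Multiplicative preprojective algebras are 2-Calabi--Yau},
Algebra Number Theory {\bf 17} (2023).
\bibitem[MS]{MS} R. Maksimau, C. Stroppel, {\em Higher level affine Schur and Hecke algebras}, J. Pure Appl. Algebra {\bf 225} (2021).
\end{thebibliography}

\end{document}
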